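\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\TV}{\operatorname{TV}}

\title{An elementary analysis of dimension reduction by Kac's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain, Pillai, Sah, Sawhney, and Smith showed that the Kac walk yields a fast Johnson--Lindenstrauss transform with optimal embedding dimension and constant working memory. We give a short proof from first principles.
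\begin{itemize}
\item The proof needs no chaining, restricted isometries, contractive coupling, or representation theory. It rests on one observation: doubling the length of the walk roughly squares the largest norm of a small submatrix.
\item The transform is one Kac walk followed by one projection, and its running time improves on the original bound. For $n$ points in $\R^d$, it is $O_\gamma(d\log d)$ when $\log n\le d^{1-\gamma}$, and it is always $O(d\log^5 d)$.
\end{itemize}
\end{abstract}

\section{Introduction}
This paper explains, using only moment computations and nets, why a short Kac walk reduces dimension as well as a dense random projection.

\subsection{Fast Johnson--Lindenstrauss transforms}
A random projection from $\R^d$ to dimension $k=O(\epsilon^{-2}\log n)$ preserves the lengths of $n$ given vectors up to a factor of $1\pm\epsilon$ \cite{JL84}. This value of $k$ is optimal unless $\epsilon$ is very small \cite{LN17}. A dense Johnson--Lindenstrauss (JL) transform costs $O(dk)$ operations per vector. For fixed $\epsilon$, Ailon and Chazelle \cite{AC09} reduced the cost to $O(d\log d)$ for $\log n$ up to about $d^{1/3}$. Ailon and Liberty \cite{AL09}, and later Bamberger and Krahmer \cite{BK21}, extended the range to nearly $d^{1/2}$.

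\subsection{The Kac walk}
\begin{definition}
A \emph{Kac step} in $\R^d$ is a rotation through a uniformly random angle in the plane of two distinct, uniformly random coordinates. The \emph{Kac walk of length $T$} is the product $Q_T=R_T\cdots R_1$ of $T$ independent Kac steps.
\end{definition}

Each step can be applied to a vector in place and in constant time. Ailon and Chazelle conjectured that a short walk gives an optimal JL transform. Jain, Pillai, Sah, Sawhney, and Smith \cite[Theorem~1.4]{JPSSS} proved that two walks, each followed by a projection onto an initial segment of coordinates, give such a transform in time
\begin{equation}\label{eq:old}
O\Big(d\log d+\min\big\{d\log n,\ \epsilon^{-2}(\log n)^2(\log\log n)^2(\log d)^3\big\}\Big).
\end{equation}
Their proof combines the Pillai--Smith coupling \cite{PS17}, a restricted isometry theorem obtained by chaining \cite{Dir15}, a modification of the Krahmer--Ward theorem \cite{KW11}, and character estimates for the symmetric group \cite{DS81}.

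Two recent papers treat a single walk, without recovering \eqref{eq:old}. Pillai, Smith, and Vaikuntanathan \cite{PSV26} use the mixing of low-degree polynomials, and need $O(d\log^3d)$ steps for fixed $\epsilon$ and $n=d^{O(1)}$. Chiclana \cite{Chi26} uses random signed permutations, in a range contained in $\log n=O(\epsilon^{2/3}d^{1/3})$. The latter work is the closest to ours.

\subsection{Main Results}
\begin{theorem}\label{thm:main}
Let $C$ be a sufficiently large absolute constant. Suppose that $n\ge d\ge C$, $0<\epsilon<1/C$, and $\epsilon^{-2}\log n\le d$. Algorithm~\ref{alg:main} produces a linear map $\Psi:\R^d\to\R^k$ with $k\le C\epsilon^{-2}\log n$ such that every set $X\subseteq\R^d$ of $n$ points satisfies
\[
\P\big[(1-\epsilon)\|x\|_2\le\|\Psi x\|_2\le(1+\epsilon)\|x\|_2\text{ for all }x\in X\big]\ge 2/3.
\]
Sampling $\Psi$, or applying it to a vector, takes time
\begin{equation}\label{eq:new}
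O\bigg(d\log d\cdot\Big(\frac{\log d}{\log(d/\log n)}\Big)^4\bigg),
\end{equation}
which is $O(d\log d+\log^2n)$ and hence within the bound \eqref{eq:old}. Applying $\Psi$ uses $O(1)$ additional memory.
\end{theorem}

\begin{remark}
For fixed $\gamma>0$ and $\log n\le d^{1-\gamma}$, the time is $O(d\log d)$. This answers the question in \cite[Section~5]{JPSSS} of whether the Kac walk can pass the range $\log n\approx d^{1/2}$ at that cost.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} gives every guarantee of \cite[Theorem~1.4]{JPSSS} under the same hypotheses, and it likewise uses no preconditioning or postconditioning. Its algorithm has one phase instead of two. For completeness, Appendix~\ref{app:two} also treats the two-phase algorithm with its original parameters, by a short argument that does use Dudley's inequality. That appendix plays no part in the proof of Theorem~\ref{thm:main}.
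\end{remark}

\subsection{Techniques}
Let $\beta_s(A)$ be the largest operator norm of an $s\times s$ submatrix of $A$. By symmetry, we may insert a random signed permutation between the two halves of a Kac walk. A scalar moment bound and a net then give, in expectation and up to logarithms,
\[
\beta_s(Q_{2T})\lesssim\sqrt{s/d}+\beta_s(Q_T)^2.
\]
On the other hand, cutting a matrix into blocks gives $\beta_s\lesssim(s/r)\beta_r$ for $r\le s$. The second inequality enlarges the submatrices at a loss, and the first repairs the loss. Starting from a crude bound on single entries and alternating the two, we reach $s\approx\log n$.

We then fix the two halves of the walk. The inserted permutations alone give the image of any vector Gaussian-size moments, up to order $\log n$, in every sparse direction. Expanding one power shows that such a vector survives sampling down to the optimal dimension.

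Several ingredients are due to others. Chiclana \cite{Chi26} uses the same symmetry, proves the exponential moment estimate inside Lemma~\ref{lem:perm} \cite[Theorem~3.1]{Chi26}, and uses it to amplify weak bounds on $\beta_1$. Separating the largest coordinates in such an estimate is classical \cite{Mon90}, and repeated flattening appears in \cite{AL09,AR14}. Lemma~\ref{lem:base} is a crude version of the moment recursions in \cite[Section~4]{JPSSS}. Lemma~\ref{lem:segment} combines the quarter turns of \cite[Appendix~B]{JPSSS} with a card-by-card argument of Hoang, Morris, and Rogaway \cite{HMR12}. The step that we believe to be new is the induction on the size of the submatrices.

\subsection{Organization}
Section~\ref{sec:prelim} sets up notation and two symmetries of the walk, the second of which is proved in Appendix~\ref{app:segment}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:open} records what remains open. Appendix~\ref{app:two} concerns the two-phase algorithm.

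\section{Preliminaries}\label{sec:prelim}
Logarithms are natural, the constants in $\lesssim$ and $O(\cdot)$ are absolute, and $d$ exceeds a large absolute constant. We write $\|Z\|_{L^t}=(\E|Z|^t)^{1/t}$. For $I\subseteq[d]$, let $P_I$ be the orthogonal projection onto the coordinates in $I$, and put $a_I=P_Ia$. The map $\Proj_k$ keeps the first $k$ coordinates. Throughout, $\Sigma$ and $\Sigma'$ are uniformly random signed permutation matrices, independent of each other and of everything else.

\subsection{Sparse vectors and nets}
For real $s\ge1$, a vector is \emph{$s$-sparse} if it has at most $s$ nonzero coordinates. Define
\[
\|a\|_{(s)}=\max_{|I|\le s}\|a_I\|_2,\qquad
\beta_s(A)=\max\{\ip{u}{Av}:u,v\text{ are $s$-sparse unit vectors}\}.
\]
Thus $\|Av\|_{(s)}$ and $\|A^\top v\|_{(s)}$ are at most $\beta_s(A)$ for every $s$-sparse unit vector $v$.

For $t\ge s$, a $t$-sparse unit vector is a sum of $m\le3t/s$ disjointly supported $s$-sparse vectors, whose norms add up to at most $\sqrt m$. Hence
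\begin{equation}\label{eq:blocks}
\beta_t(A)\le3(t/s)\,\beta_s(A).
\end{equation}

By comparing volumes, the unit sphere of $\R^I$ has a $1/4$-net $\mathcal N_I$ of size at most $9^{|I|}$. For $1\le s\le d$, let $\mathcal N_s$ be the union of these nets over $|I|=\lfloor s\rfloor$. Then $|\mathcal N_s|\le(9ed/s)^s$. Approximating the maximizers by net points gives
\begin{equation}\label{eq:nets}
\|a_I\|_2\le2\max_{u\in\mathcal N_I}|\ip ua|,\qquad
\beta_s(A)\le2\max_{u,v\in\mathcal N_s}|\ip u{Av}|.
\end{equation}
We take union bounds in the form $\|\max_{i\le N}|Z_i|\|_{L^t}\le N^{1/t}\max_i\|Z_i\|_{L^t}$.

\subsection{Symmetries of the Kac walk}
\begin{lemma}\label{lem:sym}
The law of $Q_T$ is invariant under conjugation by any signed permutation matrix. Consequently, let $U,V$ be independent Kac walks whose lengths add up to $T$, and let $F$ be a function of matrices that is invariant under left multiplication by signed permutations. Then $F(Q_T)$ and $F(U\Sigma V\Sigma')$ have the same law.
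\end{lemma}
\begin{proof}
Conjugation relabels the plane of a step and possibly negates its angle, so it preserves the law of the step. Therefore, for every value of $\Sigma$ and $\Sigma'$, the matrix
\[
(\Sigma\Sigma')^{-1}\,U\Sigma V\Sigma'
=\big[(\Sigma\Sigma')^{-1}U(\Sigma\Sigma')\big]\big[(\Sigma')^{-1}V\Sigma'\big]
\]
has the law of $Q_T$.
\end{proof}

The next lemma allows the algorithm to keep the first $k$ coordinates instead of $k$ random ones. It has no other role.

\begin{lemma}\label{lem:segment}
Let $T\ge12d\log d$, and let $S$ be a uniformly random $k$-element subset of $[d]$, independent of $Q_T$. Then the total variation distance satisfies
\[
\TV\big(Q_T^\top P_{[k]}Q_T,\ Q_T^\top P_SQ_T\big)\le1/d.
\]
\end{lemma}

\section{A Fast JL-Optimal Transform from One Kac Walk: Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In the following algorithm, $C_1$ is a sufficiently large absolute constant.

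\begin{algorithm}[H]
\DontPrintSemicolon
Set $p=\lceil\log n\rceil$, $k=\min\{d,\lceil C_1\epsilon^{-2}p\rceil\}$, and $L=\log d/\log(d/(4p))$.\;
Sample the steps of a Kac walk $Q_T$ of length $T=2\lceil60L^4d\log d\rceil$.\;
Return $\Psi=\sqrt{d/k}\,\Proj_k\circ\,Q_T$.\;
\caption{Fast JL via one Kac walk}\label{alg:main}
\end{algorithm}

\subsection{The effect of a random signed permutation}
\begin{lemma}\label{lem:perm}
For unit vectors $a,b\in\R^d$ and real $1\le t\le d$,
\[
\|\ip a{\Sigma b}\|_{L^t}\le6\Big(\sqrt{t/d}+\|a\|_{(t)}\|b\|_{(t)}\Big).
\]
\end{lemma}
\begin{proof}
Let $h$ be the quantity in parentheses. Write $a=a'+a''$, where $a'$ consists of the $\lfloor t\rfloor$ coordinates of largest absolute value, and write $b=b'+b''$ in the same way. Then
\[
\ip a{\Sigma b}=\ip{a'}{\Sigma b}+\ip{a''}{\Sigma b'}+Z,\qquad Z=\sum_i\xi_ia_i''b_{\pi(i)}'',
\]
where the $\xi_i$ are independent signs and $\pi$ is an independent uniform permutation. Each of the first two terms involves at most $t$ coordinates, so it is at most $h$ in absolute value by Cauchy--Schwarz.

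Put $\lambda=t/(2h)$. Then $|a_i''b_j''|\le h/\lfloor t\rfloor\le1/\lambda$ for all $i,j$. Also, if $|I|=m$, then
\[
\E\prod_{i\in I}b_{\pi(i)}^2\le\frac{\|b\|_2^{2m}}{d(d-1)\cdots(d-m+1)}\le(d!)^{-m/d}\le(e/d)^m.
\]
Average over the signs, use $\cosh z\le1+z^2$ for $|z|\le1$, and expand the product:
\[
\E e^{\pm\lambda Z}\le\E\prod_i\big(1+\lambda^2a_i^2b_{\pi(i)}^2\big)
\le\prod_i\big(1+e\lambda^2a_i^2/d\big)\le\exp(e\lambda^2/d)\le e^t.
\]
The last step uses $h^2\ge t/d$. Since $|z|^t\le(t/e)^te^{|z|}$, we get $\E|\lambda Z|^t\le2t^t$, and so $\|Z\|_{L^t}\le4h$.
\end{proof}

\begin{corollary}\label{cor:square}
Fix orthogonal matrices $U,V$ and a unit vector $x$. For $1\le s\le d$ and $t=s\log(ed/s)$,
\begin{align}
\E\,\beta_s(U\Sigma V)&\lesssim\sqrt{t/d}+\beta_t(U)\beta_t(V),\label{eq:square}\\
\big\|\,\|V\Sigma x\|_{(s)}\big\|_{L^t}&\lesssim\sqrt{t/d}+\beta_t(V).\label{eq:flatten}
\end{align}
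\end{corollary}
\begin{proof}
Note that $s\le t\le d$ and $|\mathcal N_s|^{1/t}\le9e$. For $u,v\in\mathcal N_s$, apply Lemma~\ref{lem:perm} with $(a,b)=(U^\top u,Vv)$ and with $(a,b)=(V^\top u,x)$, respectively. Both claims then follow from \eqref{eq:nets} and the union bound in $L^t$.
\end{proof}

\subsection{Submatrix estimates for the Kac walk}
We start with single entries, for which a weak bound is enough.

\begin{lemma}\label{lem:base}
If $T\ge T_0:=\lceil28d\log d\rceil$, then $\E\beta_1(Q_T)\le d^{-1/3}$.
\end{lemma}
\begin{proof}
Follow one column $y$ of the walk. Put $w_i=dy_i^2$, so that $\sum_iw_i=d$, and let $M=\sum_iw_i^8$. A step replaces $(w_i,w_j)$ by $(w_i+w_j)(\cos^2\varphi,\sin^2\varphi)$ with $\varphi$ uniform. We have
\[
\E[\cos^{16}\varphi+\sin^{16}\varphi]\le\E[\cos^4\varphi+\sin^4\varphi]=\tfrac34,
\]
and $(u+v)^8\le u^8+v^8+2^8(u^7v+uv^7)$ for $u,v\ge0$. Given $w$, the expected change in $M$ is therefore at most
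\[
\frac1{d(d-1)}\sum_{i\ne j}\Big(\tfrac34(w_i+w_j)^8-w_i^8-w_j^8\Big)
\le-\frac M{2d}+\frac{2^{10}}d\sum_iw_i^7\le-\frac M{4d}+O(1),
\]
because $2^{10}w_i^7\le w_i^8/4+O(1)$. Initially $M=d^8$, so at time $T$ we have $\E M\le d^8e^{-T/(4d)}+O(d)=O(d)$. Summing over the columns gives $d^8\,\E[\beta_1(Q_T)^{16}]\lesssim d^2$. Hence $\E\beta_1(Q_T)\lesssim d^{-3/8}$, which suffices for large $d$.
\end{proof}

The following induction is the heart of the proof.

\begin{proposition}\label{prop:doubling}
There is an absolute constant $c\in(0,1)$ such that
\[
\E\beta_s(Q_T)\le(s/d)^{1/3}\quad\text{whenever}\quad1\le s\le cd\quad\text{and}\quad T\ge60\Big(\frac{\log d}{\log(d/s)}\Big)^4d\log d.
\]
\end{proposition}
\begin{proof}
Write $\sigma=s/d$. We show by induction on $j\ge0$ that the bound holds for all real $s\in[1,cd]$ and all $T$ satisfying
\begin{equation}\label{eq:induction}
\sigma\le d^{-(5/6)^j}\qquad\text{and}\qquad T\ge2^jT_0.
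\end{equation}
This is enough: since $(6/5)^4>2$, the least $j$ satisfying the first condition has $2^j\le2(\log d/\log(d/s))^4$, and $2T_0\le60d\log d$.

For $j=0$ we have $s=1$, and Lemma~\ref{lem:base} applies. For $j\ge1$, split the walk into independent walks $U,V$, each of length at least $2^{j-1}T_0$. Put
\[
\ell=\log(e/\sigma),\qquad t=s\ell,\qquad r=\max\{1,\sigma^{6/5}d\}\le s.
\]
Since $r/d\le d^{-(5/6)^{j-1}}$, the induction hypothesis applies to $\beta_r(U)$. By \eqref{eq:blocks},
\[
\E\beta_t(U)\le3(t/r)(r/d)^{1/3}=3\ell\sigma(r/d)^{-2/3}\le3\ell\sigma^{1/5},
\]
and the same holds for $V$. Signed permutations on either side do not change $\beta_s$. Thus Lemma~\ref{lem:sym}, inequality \eqref{eq:square}, and the independence of $U$ and $V$ give
\[
\E\beta_s(Q_T)=\E\beta_s(U\Sigma V)\lesssim(\ell\sigma)^{1/2}+\ell^2\sigma^{2/5}.
\]
The implied constant depends on neither $j$ nor $c$, and both exponents of $\sigma$ exceed $1/3$. So $\E\beta_s(Q_T)\le\sigma^{1/3}$ for all $\sigma\le c$, provided $c$ is small enough.
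\end{proof}

\subsection{JL-optimality}
\begin{lemma}\label{lem:sample}
Let $1\le p\le k\le d$ be integers. Let $y$ be a random unit vector such that $\|\ip uy\|_{L^{4p}}\le B\sqrt{p/d}$ for every $p$-sparse unit vector $u$. If $S$ is an independent, uniformly random $k$-element subset of $[d]$, then
\[
\P\Big[\Big|\frac dk\|y_S\|_2^2-1\Big|>\epsilon\Big]\le(d+1)\Big(\frac{400B^4p}{\epsilon^2k}\Big)^p.
\]
\end{lemma}
\begin{proof}
Put $w_i=dy_i^2$ and $q=k/d$. Let $\eta_1,\dots,\eta_d$ be Bernoulli$(q)$ variables, independent of each other and of $y$, and set
\[
Z=\sum_i(\eta_i-q)w_i=\sum_i\eta_iw_i-k.
\]
Expand $Z^{2p}$. A term in which some index occurs exactly once has mean zero, and every other term involves a set $I$ of at most $p$ indices. Since $|\E(\eta_i-q)^m|\le q$ for $m\ge2$, grouping the terms by $I$ gives
\[
\E Z^{2p}\le\sum_{|I|\le p}q^{|I|}\,\E\Big(\sum_{i\in I}w_i\Big)^{2p}.
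\]
By \eqref{eq:nets} and the hypothesis, each expectation on the right is at most $9^p(4B^2p)^{2p}$. Moreover,
\[
\sum_{|I|\le p}q^{|I|}\le\sum_{m\le p}\frac{k^m}{m!}\le\Big(\frac kp\Big)^p\sum_{m\le p}\frac{p^m}{m!}\le\Big(\frac{ek}p\Big)^p.
\]
Hence $\E Z^{2p}\le(400B^4pk)^p$. Apply Markov's inequality to the event $|Z|>\epsilon k$, and then condition on $\sum_i\eta_i=k$, which makes $\{i:\eta_i=1\}$ a copy of $S$. The conditioning costs a factor of at most $d+1$, because $k$ is a most likely value of $\sum_i\eta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the distortion. We may assume that $X$ consists of unit vectors. We may also assume that $k<d$, since otherwise $\Psi$ is orthogonal. With $S$ as above, define
\[
F(A)=\P_S\Big[\Big|\frac dk\|(Ax)_S\|_2^2-1\Big|>\epsilon\text{ for some }x\in X\Big].
\]
This function is invariant under left multiplication by signed permutations. By Lemmas~\ref{lem:segment} and~\ref{lem:sym}, the algorithm fails with probability at most $1/d+\E F(U\Sigma V\Sigma')$, where $U,V$ are independent walks of length $T/2$.

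Put $s=4p$, $\sigma=s/d$, and $\ell=\log(e/\sigma)$. The hypotheses give $\sigma\le8\epsilon^2\le c$. By Proposition~\ref{prop:doubling} and Markov's inequality, with probability at least $9/10$,
\[
\beta_s(U)\le20\sigma^{1/3}\qquad\text{and}\qquad\beta_s(V)\le20\sigma^{1/3}.
\]
Fix such $U$ and $V$. For $x\in X$, let $b=V\Sigma'x$ and $y=U\Sigma b$. By \eqref{eq:flatten} and \eqref{eq:blocks},
\[
\big\|\,\|b\|_{(s)}\big\|_{L^s}\lesssim(\ell\sigma)^{1/2}+\beta_{s\ell}(V)\lesssim\ell\sigma^{1/3}.
\]
Let $u$ be a $p$-sparse unit vector. Apply Lemma~\ref{lem:perm} to $U^\top u$ and $b$ with $t=s$, conditionally on $\Sigma'$, and then take the $L^s$ norm over $\Sigma'$:
\[
\|\ip uy\|_{L^s}\lesssim\sigma^{1/2}+\beta_s(U)\big\|\,\|b\|_{(s)}\big\|_{L^s}
\lesssim\sigma^{1/2}+\ell\sigma^{2/3}\lesssim\sqrt{p/d}.
\]
So Lemma~\ref{lem:sample} applies with an absolute constant $B$. For large $C_1$, it bounds the failure probability for this $x$ by $(d+1)e^{-3p}\le2/n^2$. The total failure probability is at most $1/d+1/10+2/n<1/3$.

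Sampling the steps takes time $O(T)$. To compute $\Psi x$, apply the steps to $x$ in place and rescale the first $k$ coordinates. This takes time $O(T)$ and $O(1)$ additional memory, and the choice of $T$ gives \eqref{eq:new}.

Finally, if $4p\le d^{2/3}$, then $L\le3$ and $T\lesssim d\log d$. Otherwise $T\lesssim d\log^5d\lesssim d^{4/3}\lesssim\log^2n$. Since $\log n\le d$, both entries of the minimum in \eqref{eq:old} are at least $\log^2n$.
\end{proof}

\section{Open Problems}\label{sec:open}
We have not optimized the exponent $4$ in \eqref{eq:new} or any of the constants. Can the last factor in \eqref{eq:new} be removed, so that $O(d\log d)$ steps give the optimal dimension for every $n$? Our induction does not show this, since the number of doublings is unbounded when $\log n=d^{1-o(1)}$.

\appendix
\section{Proof of Lemma~\ref{lem:segment}}\label{app:segment}
\begin{proof}
Toss an independent fair coin at each time $t$. Let $W_t$ be the rotation by $\pi/2$ in the plane of $R_t$ on heads, and the identity on tails. Put $G_t=W_1\cdots W_t$. Given the past, $G_tR_tG_{t-1}^{-1}=G_{t-1}(W_tR_t)G_{t-1}^{-1}$ is a Kac step. The product of these steps telescopes, so $G_TQ_T$ has the law of $Q_T$.

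Now place card $i$ at position $i$. At time $t$, if the coin shows heads, swap the cards in the two positions chosen by $R_t$. Then $G_T^\top P_{[k]}G_T=P_{S'}$, where $S'$ is the set of final positions of cards $1,\dots,k$. Given the sequence of chosen pairs, $S'$ is independent of $Q_T$. It therefore suffices to show that its conditional law is, on average, within $1/d$ of uniform in total variation. By passing to the complementary cards and relabelling, we may assume that $k\le d/2$.

Fix $0\le l<k$, and call a position \emph{free} if it holds none of the first $l$ cards. There are $m=d-l\ge d/2$ free positions. Let $\nu_t$ be the law of the position of card $l+1$ at time $t$, given the pairs and the trajectories of the first $l$ cards up to that time. Put
\[
D_t=\sum_{i\text{ free}}(\nu_t(i)-1/m)^2.
\]
If the next pair consists of two free positions, then its coin stays hidden and the two values of $\nu_t$ are averaged. Otherwise the coin is revealed, the values are only relabelled, and $D_t$ is unchanged. The conditional expected decrease of $D_t$ is thus
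\[
\binom d2^{-1}\sum_{i<j\text{ free}}\frac{(\nu_t(i)-\nu_t(j))^2}2=\frac{mD_t}{d(d-1)}\ge\frac{D_t}{2d}.
\]
It follows that $\E D_T\le e^{-T/(2d)}\le d^{-6}$. By Cauchy--Schwarz, the expected total variation distance from $\nu_T$ to the uniform law on the free positions is at most $d^{-5/2}$. By convexity, this remains true if we condition only on the pairs and the final positions of the first $l$ cards. Comparing the cards one at a time with sampling without replacement gives a total error of at most $kd^{-5/2}\le1/d$.
\end{proof}

\section{The Two-Phase Algorithm}\label{app:two}
Keep the hypotheses of Theorem~\ref{thm:main}, put $p=\log n$, and let $C_2$ be a large absolute constant. Algorithm~1 of \cite{JPSSS} uses the following parameters, rounded up:
\begin{align*}
T_1&=12d\log d,&K_1&=\min\{d,C_2\epsilon^{-2}p(\log p)^2(\log d)^3\},\\
T_2&=12K_1p,&K_2&=\min\{d,C_2\epsilon^{-2}p\}.
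\end{align*}
It independently draws $N_1\sim\operatorname{Binom}(d,K_1/d)$ and $N_2\sim\operatorname{Binom}(K_1,K_2/K_1)$, and returns $\Psi_2\Psi_1$, where
\[
\Psi_1=\sqrt{d/K_1}\,\Proj_{N_1}Q_{T_1},\qquad
\Psi_2=\sqrt{K_1/K_2}\,\Proj_{\min(N_1,N_2)}Q'_{T_2}
\]
and $Q'$ is a fresh Kac walk in $\R^{N_1}$. It runs in place in time $O(T_1+T_2)$, which is \eqref{eq:old}.

\begin{proposition}
Fix a set $X\subseteq\R^d$ of $n$ points. With probability at least $2/3$, we have $N_2\le2K_2$ and $\|\Psi_2\Psi_1x\|_2=(1\pm\epsilon)\|x\|_2$ for all $x\in X$.
\end{proposition}

We use the coupling of \cite{PS17} and the covering argument of Rudelson and Vershynin \cite{RV08}, which was brought to JL transforms in \cite{AL13}. A bounded differences estimate lets us apply that argument directly to $X$, so the Krahmer--Ward theorem is not needed. We quote three textbook facts; see \cite{Ver18}.
\begin{enumerate}
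\item[(a)] If $Y$ is uniform on the unit sphere of $\R^m$, then $\P[|Y_1|>u]\le2e^{-mu^2/2}$. For $l\le m$ and $0<\delta<1$, also $\P[|\frac ml\|Y_{[l]}\|_2^2-1|>\delta]\le2e^{-c_0\delta^2l}$, with $c_0>0$ absolute.
\item[(b)] (Bounded differences.) If $f$ is a function of independent variables and changes by at most $c_i$ with the $i$th variable, then $\P[f-\E f\ge u]\le\exp(-2u^2/\sum_ic_i^2)$.
\item[(c)] (Symmetrization and Dudley's inequality.) Let $\mathcal A\subset\R^d$ be finite with $0\in\mathcal A$, and let $S$ contain each index independently with probability $q$. Writing $N$ for covering numbers,
\[
\E\max_{a\in\mathcal A}\Big|\sum_{i\in S}a_i-q\sum_ia_i\Big|\lesssim\E\int_0^\infty\sqrt{\log N(P_S\mathcal A,\ell_2,u)}\,du.
\]
\end{enumerate}

\begin{proof}
Assume that $X$ consists of unit vectors. Assume also that $K_2<d$, since otherwise both maps are orthogonal.

\emph{Coupling.} In $\R^m$, run one walk from a fixed unit vector and another from a uniform one, which stays uniform. Use the same pairs, and rotate both chosen planar vectors to the same uniform polar angle $\varphi$. The difference $\Delta$ of the two vectors of squared coordinates evolves by $(\Delta_i,\Delta_j)\mapsto(\Delta_i+\Delta_j)(\cos^2\varphi,\sin^2\varphi)$. The expected change in $\|\Delta\|_2^2$ is the average over pairs of $\frac32\Delta_i\Delta_j-\frac14(\Delta_i^2+\Delta_j^2)$. Since $\sum_i\Delta_i=0$, this is at most $-\|\Delta\|_2^2/(2m)$. Initially $\|\Delta\|_2^2\le2$, so at time $T$,
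\begin{equation}\label{eq:coupling}
\P[\|\Delta\|_2>1/m]\le2m^2e^{-T/(2m)}.
\end{equation}

\emph{Second phase.} Put $m=N_1$ and $l=\min(N_1,N_2)$. By Chebyshev's inequality, with probability at least $0.99$ we have $N_i=(1\pm\epsilon/20)K_i$ for $i=1,2$, and then $l=(1\pm\epsilon/20)K_2$. Condition on such values and on $\Psi_1$. The bound \eqref{eq:coupling} is now at most $2n^{-3}$, and $\|\Delta\|_2\le1/m$ implies $\frac ml|\sum_{i\le l}\Delta_i|\le l^{-1/2}\le\epsilon/20$. By (a) with $\delta=\epsilon/20$ and a union bound, $\Psi_2$ preserves all squared norms in $\Psi_1X$ up to $1\pm\epsilon/3$, except with probability $O(1/n)$.

\emph{First phase.} If $K_1=d$, then $\Psi_1$ is orthogonal, so assume $K_1<d$. Let $A=\sqrt d\,Q_{T_1}$. By Lemmas~\ref{lem:sym} and~\ref{lem:segment}, at a cost of $1/d$ in probability we may replace $\Psi_1$ by $K_1^{-1/2}P_SAD$. Here $D$ is a diagonal matrix of random signs, $S$ contains each index independently with probability $K_1/d$, and $A,D,S$ are independent. By \eqref{eq:coupling} and (a), all entries of $A$ are at most $\mu=3\sqrt{\log d}$ in absolute value, except with probability $O(1/d)$. Fix such an $A$.

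For $x\in X$, let $f$ be the $\ell_1$ distance from $Dx$ to $\{z:\|Az\|_\infty\le\mu^2\}$. Applying (b) to the coordinates of $ADx$ shows that $\P[f=0]\ge1/2$. Flipping the $i$th sign changes $f$ by at most $2|x_i|$. So (b) gives first $\E f\le2$, and then $\P[f>3\sqrt p]\le n^{-2}$. At a cost of $1/n$, fix $D$ such that $f\le3\sqrt p$ for all $x\in X$.

Every point of $\mathcal Y=ADX\cup\{0\}$ now lies within $\ell_\infty$ distance $\mu^2$ of the convex hull of the $2d$ vectors $\pm3\sqrt p\,Ae_j$. These vectors have entries bounded by $M=3\mu\sqrt p$, and $\mu^2\le M\le9p$. For $u\le2M$, any point of the hull is within $\ell_\infty$ distance $u/4$ of an average of $O(M^2u^{-2}\log d)$ of them: sample them independently with the convex weights and apply (b). Counting these averages when $u\ge4\mu^2$, and using $|\mathcal Y|\le n+1$ for all $u$, we obtain
\[
\log N(\mathcal Y,\ell_\infty,u)\lesssim p\min\{1,u^{-2}\log^3d\}.
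\]
The left side vanishes for $u\ge2M$. Hence the integral of its square root is $O(\Gamma)$, where $\Gamma^2=p(\log p)^2(\log d)^3$.

Let $Z=\max_{y\in ADX}|\|y_S\|_2^2-K_1|$. For $y,z\in\mathcal Y$,
\[
\Big(\sum_{i\in S}(y_i^2-z_i^2)^2\Big)^{1/2}\le2\sqrt{K_1+Z}\,\|y-z\|_\infty.
\]
Applying (c) to the vectors $(y_i^2)_{i\le d}$ therefore gives $\E Z\lesssim\Gamma\sqrt{K_1+\E Z}$, whence $\E Z\lesssim\Gamma\sqrt{K_1}+\Gamma^2$. Since $K_1\ge C_2\epsilon^{-2}\Gamma^2$, we get $\E Z\le\epsilon K_1/30$ for large $C_2$. By Markov's inequality, the first phase preserves all squared norms in $X$ up to $1\pm\epsilon/3$, except with probability $1/10+O(1/d)$. Combining the two phases completes the proof.
\end{proof}

\end{document}
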